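\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mL}{\mathbb L}
\newcommand{\mH}{\mathbb H}
\newcommand{\mI}{\mathbb I}
\newcommand{\sF}{\mathscr F}
\newcommand{\sA}{\mathscr A}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\partial}
\newcommand{\tr}{\mathrm t}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Singular SDEs from one maximum principle]{SDEs with Sobolev diffusion and singular drift:\\ a proof from one maximum principle}
\author{Claude}
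\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Zhang's theorem on stochastic differential equations whose drift and diffusion gradient lie in $L^q(L^p)$, $d/p+2/q<1$. The theorem asserts strong well-posedness, Sobolev and Malliavin differentiability, the Bismut--Elworthy--Li formula, and Lipschitz dependence on the drift. We deduce all five conclusions from one sup-norm estimate for parabolic systems, which we prove by integration by parts. The argument needs no Zvonkin transformation, maximal regularity, heat kernel bound or compactness criterion on Wiener space. We also show that in dimension one the theorem requires $p\geq2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We start from the stochastic differential equation (SDE)
$$
\dif X_t=b_t(X_t)\dif t+\dif W_t,\qquad X_0=x\in\mR^d,
$$
driven by a Brownian motion $W$ in $\mR^d$. The noise makes this equation well posed for very rough drifts. Following Zvonkin \cite{Zv}, Veretennikov \cite{Ve} treated all bounded measurable $b$. Krylov and R\"ockner \cite{KR} reached $b\in L^q(L^p)$ with $p\geq2$ and $d/p+2/q<1$. Sobolev regularity in the starting point was obtained by Fedrizzi and Flandoli \cite{FF} and, for bounded drifts, by Mohammed, Nilssen and Proske \cite{MNP}. Zhang \cite{Zh11,Zh16} developed the theory for multiplicative noise. Our purpose is to prove the main theorem of \cite{Zh16} by a shorter and more elementary route.

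Fix $T<S$ with $S-T\leq1$. The equation to be studied is
\begin{equation}\label{SDE}
\dif X_{t,s}=b_s(X_{t,s})\dif s+\sigma_s(X_{t,s})\dif W_s,\qquad X_{t,t}=x,\qquad T\leq t\leq s\leq S,
\end{equation}
with Borel coefficients $b:[T,S]\times\mR^d\to\mR^d$ and $\sigma:[T,S]\times\mR^d\to\mR^{d\times d}$. A \emph{solution} is a continuous adapted process, on any filtered probability space carrying a Brownian motion $W$, which satisfies \eqref{SDE} and $\int_t^S|b_s(X_{t,s})|\dif s<\infty$ a.s. It is \emph{strong} if it is adapted to the completed filtration of $W$. We write $D$ for the Malliavin derivative, $\mH$ for the Cameron--Martin space, and $\mL^q_p(t,s):=L^q([t,s];L^p(\mR^d))$. As in \cite{Zh16}, the diffusion coefficient is subject to the following condition.

\medskip
\noindent{\bf (H$^\alpha_K$)} For some $K\geq1$ and $\alpha\in(0,1)$, and all $t\in[T,S]$ and $x,y,\xi\in\mR^d$,
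$$
K^{-1}|\xi|\leq|\sigma^\tr_t(x)\xi|\leq K|\xi|,\qquad |\sigma_t(x)-\sigma_t(y)|\leq K|x-y|^\alpha .
$$
Here $\sigma^\tr$ is the transpose, and $|\cdot|$ is the Euclidean norm on vectors, matrices and tensors.

\begin{theorem}\label{Main}
Let {\bf (H$^\alpha_K$)} hold, and let $b,\nabla\sigma\in\mL^q_p(T,S)$, where
\begin{equation}\label{pq}
p\in[2,\infty),\qquad q\in(2,\infty),\qquad \tfrac dp+\tfrac2q<1.
\end{equation}
Then the following statements hold for every $t\in[T,S)$ and $m\geq1$.
\begin{enumerate}[\bf (A)]
\item For every $x$, SDE \eqref{SDE} has a strong solution $X_{t,s}(x)=X^{b,\sigma}_{t,s}(x)$, and pathwise uniqueness holds among all solutions. There is a version that is continuous in $(s,x)$.
\item For every $s$, the map $x\mapsto X_{t,s}(x)$ is a.s.\ weakly differentiable, and
$$
\operatorname*{ess\,sup}_{x\in\mR^d}\ \mE\sup_{s\in[t,S]}|\nabla X_{t,s}(x)|^m\leq C.
$$
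\item Every $X_{t,s}(x)$ is Malliavin differentiable, and
$$
\sup_{x\in\mR^d}\mE\sup_{s\in[t,S]}\|DX_{t,s}(x)\|_\mH^m\leq C.
$$
\item If $f\in C^1_b(\mR^d)$ and $s>t$, then for Lebesgue-almost every $x$,
\begin{equation}\label{BEL}
\nabla\mE f(X_{t,s}(x))=\frac1{s-t}\,\mE\Big(f(X_{t,s}(x))\int_t^s\sigma_r^{-1}(X_{t,r}(x))\nabla X_{t,r}(x)\,\dif W_r\Big).
\end{equation}
\item If $b'\in\mL^q_p(T,S)$ is a second drift, then
$$
\sup_{x\in\mR^d}\mE\sup_{s\in[t,S]}\big|X^{b,\sigma}_{t,s}(x)-X^{b',\sigma}_{t,s}(x)\big|^m\leq C\|b-b'\|^m_{\mL^q_p(t,S)}.
$$
\end{enumerate}
The constant $C$ depends only on $d,p,q,K,m$ and, increasingly, on the $\mL^q_p(t,S)$-norms of $b$, $\nabla\sigma$ and, in {\bf (E)}, $b'$.
\end{theorem}

The suprema in {\bf (B)} and {\bf (C)} refer to versions that are continuous in $s$. The $j$-th component of the integral in \eqref{BEL} is $\int\langle\sigma^{-1}\p_jX,\dif W\rangle$.

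\begin{remark}
Theorem 1.1 of \cite{Zh16} has two cases: (i) $\sigma$ does not depend on $x$ and $d/p+2/q<1$; (ii) $p=q>d+2$. Theorem \ref{Main} contains both, with one exception. When $d=1$, the wording of (i) also admits $1<p<2$, a range excluded in \cite{KR,XXZZ}. The next proposition shows that {\bf (B)} is false there. Thus Theorem \ref{Main} covers all the exponents for which the statement of \cite{Zh16} is true. We make no claim about the other four conclusions when $d=1$ and $p<2$.
\end{remark}

\begin{proposition}\label{Sharp}
Let $d=1$, $\sigma=1$, $[T,S]=[0,1]$ and $1<p<2$. There are time-independent drifts $b_n\in C_c^\infty(\mR)$ with $\|b_n\|_{L^p}=1$ such that $\operatorname{ess\,sup}_x\mE|\nabla X^{b_n,1}_{0,1}(x)|^2\to\infty$.
\end{proposition}

\begin{remark}
The proof in \cite{Zh16} removes the drift by Zvonkin's transformation. It relies on maximal $L^p$-regularity, heat kernel bounds, the Hardy--Littlewood maximal function, Krylov and Khasminskii estimates, the Yamada--Watanabe theorem, and a gluing of short time intervals. Xia, Xie, Zhang and Zhao \cite{XXZZ} extended that method to all exponents \eqref{pq} and to localized spaces, and Galeati and Ling \cite{GL} used it to refine {\bf (E)}. So it is the proof of Theorem \ref{Main} that we offer, and not its range of exponents.

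A second line of work uses energy estimates. Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} discovered that moments of derivatives satisfy closed parabolic systems, which can be estimated by integration by parts. We take this idea from them; see also Krylov \cite{Kr21} for multiplicative noise. The paper closest to ours is that of Luo and Zhao \cite{LZ}. They prove weighted energy estimates for tensor moments of the Jacobian and for its short-time deviation from the identity, and they allow critical coefficients. Like \cite{RZ,KM,BK}, they then construct the solution by a compactness criterion on Wiener space. Their theorem gives Sobolev bounds integrated in $x$, and uniqueness among solutions that satisfy a Krylov estimate. It does not include the uniform bound {\bf (B)}, the estimate {\bf (E)}, or unconditional uniqueness.
\end{remark}

Our proof rests on a maximum principle for systems with scalar principal part (Theorem \ref{MP}). Estimates of this kind are classical \cite[Chapter VII]{LSU}. We give the full proof, by Moser's iteration \cite{Mo} in the form used by Alikakos \cite{Al}. What we add is the observation that this one estimate does all the work, in three ways.
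\begin{itemize}
\item It bounds the mean of the solution of a linear SDE along $X$ whose drift matrix is the divergence of an $\mL^q_p$ function. This class of equations is closed under tensor products and under adding coordinates. Hence all moments, and all moments of time increments, are bounded uniformly in $x$.
\item The derivative of $X$ along a segment of coefficients solves an equation of the same class. This gives {\bf (E)} for smooth coefficients. Smooth approximations are therefore Cauchy, and their limit is a strong solution.
\item It bounds $\nabla u$ and $\nabla^2u$ for solutions $u$ of Kolmogorov's equation. It\^o's formula then identifies the law of an arbitrary solution, and Cherny's argument \cite{Ch} gives pathwise uniqueness, as in \cite{RZ,LZ}.
\end{itemize}

Section 2 lists the textbook facts that we use. Section 3 proves the maximum principle, and Section 4 applies it to SDEs with smooth coefficients. Theorem \ref{Main} is proved in Section 5 and Proposition \ref{Sharp} in Section 6.

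Repeated indices are summed, and the constant $C$ may change from line to line. Except in Section 6, the exponents $p,q$ satisfy \eqref{pq}.

\section{Preliminaries}

We write $\|\cdot\|_m$ for the norm of $L^m(\mR^d)$, $\|\cdot\|_{L^m_\omega}$ for that of $L^m(\Omega)$, and $\|\cdot\|_{q,p}$ for that of $\mL^q_p(T,S)$. A Borel function of $(r,x)$ is called \emph{regular} if it is smooth in $x$ and if the function and each of its $x$-derivatives are bounded in $(r,x)$. Evolution equations for regular functions are understood after integration in time.

\medskip
\noindent\emph{The Gagliardo--Nirenberg inequality} \cite{Ni}. Let $\ell\in[1,\infty)$, $\nu\in[1,\infty]$ and $\theta\in(0,1)$. Then, for $\phi\in L^\ell$ with $\nabla\phi\in L^2$,
\begin{equation}\label{GN}
\|\phi\|_\nu\leq C\|\nabla\phi\|_2^\theta\|\phi\|_\ell^{1-\theta}\qquad\text{if}\quad \tfrac1\nu=\theta\big(\tfrac12-\tfrac1d\big)+\tfrac{1-\theta}\ell .
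\end{equation}

\noindent\emph{Kolmogorov's criterion} \cite[Section 1.4]{Ku}. Let $\xi$ be a process with values in a separable Banach space, indexed by a cube of side at most one in $\mR^k$. Suppose that $\|\xi_y-\xi_z\|_{L^m_\omega}\leq M|y-z|^\delta$ with $m\delta>k$. Then $\xi$ has a continuous modification, and $\|\sup_{y,z}|\xi_y-\xi_z|\|_{L^m_\omega}\leq C(k,m,\delta)M$.

\medskip
\noindent\emph{SDEs with regular coefficients} \cite[Chapter 4]{Ku}, \cite[Chapter 2]{Nu}. Let $b,\sigma$ be regular. Denote the $k$-th column of $\sigma$ by $\sigma^k$, and put
$$
a:=\tfrac12\sigma\sigma^\tr,\qquad L:=a^{ij}\p_i\p_j+b^i\p_i .
$$
The solution of \eqref{SDE} is smooth in $x$, and in any parameter on which the coefficients depend smoothly. Its derivatives solve the differentiated equations. Given regular $N\times N$ matrix functions $A,H^1,\dots,H^d$, let $\Psi_{t,s}(x)$ solve
\begin{equation}\label{Lin}
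\dif\Psi_{t,s}=A_s(X_{t,s})\Psi_{t,s}\,\dif s+H^k_s(X_{t,s})\Psi_{t,s}\,\dif W^k_s,\qquad \Psi_{t,t}=\mI .
\end{equation}
For $t\leq r\leq s$, the field $\Psi_{r,s}(\cdot)$ is independent of the past $\sF_r$, and
\begin{equation}\label{Flow}
\Psi_{t,s}(x)=\Psi_{r,s}(X_{t,r}(x))\Psi_{t,r}(x).
\end{equation}
The Jacobian $J_{t,s}:=\nabla X_{t,s}$ is the case $A=\nabla b$, $H^k=\nabla\sigma^k$. Identifying $\mH$ with $L^2([T,S];\mR^d)$, we have
\begin{equation}\label{Mall}
D_\tau X_{t,s}=J_{\tau,s}(X_{t,\tau})\sigma_\tau(X_{t,\tau})1_{[t,s]}(\tau).
\end{equation}
Fix $s$, and let $f(r,x)$ and $\varphi(x)$ be regular. The functions
$$
v(r,x):=\mE\Psi_{r,s}(x),\qquad u(r,x):=\mE\Big(\varphi(X_{r,s}(x))+\int_r^sf(\tau,X_{r,\tau}(x))\dif\tau\Big)
$$
are regular on $[T,s]\times\mR^d$ and solve the backward equations
\begin{align}
\p_rv+Lv+\sigma^{ik}(\p_iv)H^k+vA&=0,\qquad v(s)=\mI,\label{FK}\\
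\p_ru+Lu+f&=0,\qquad u(s)=\varphi.\label{Kol}
\end{align}
No continuity in time is needed for this. Indeed, apply It\^o's formula to $v(r,x)=\mE[v(r',X_{r,r'}(x))\Psi_{r,r'}(x)]$ with $r'$ frozen in the first argument of $v$. This gives \eqref{FK}, integrated over $[r,r']$, up to a uniform error $o(r'-r)$, and one sums over a partition. The same argument gives \eqref{Kol}.

Finally, if $\sigma^{-1}$ is bounded, then \eqref{BEL} holds for every $x$; this is the classical formula of \cite{EL}.

\section{A study of the system $\p_rv+a^{ij}\p_i\p_jv+\p_iU^i+V=0$}

In the next theorem $v$, $U^1,\dots,U^d$ and $V$ take values in $\mR^N$, and the same scalar coefficients $a^{ij}$ act on every component of $v$.

\begin{theorem}\label{MP}
Let $T\leq t<s\leq S$ and $\Lambda\geq1$. Let $\beta\geq1$ be a Borel function with $\|\beta-1\|_{\mL^q_p(t,s)}\leq\Lambda$. Suppose that $a=a^\tr$, $v$, $U$ and $V$ are regular on $[t,s]\times\mR^d$ and satisfy
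\begin{gather*}
\p_rv+a^{ij}\p_i\p_jv+\p_iU^i+V=0,\\
\Lambda^{-1}\mI\leq a\leq\Lambda\mI,\quad |\nabla a|\leq\Lambda\beta,\quad |U|\leq\Lambda\beta|v|,\quad |V|\leq\Lambda\big(\beta|\nabla v|+\beta^2|v|\big).
\end{gather*}
Then $\|v(t)\|_\infty\leq C\|v(s)\|_\infty$, where $C=C(d,p,q,\Lambda)$.
\end{theorem}

\begin{proof}
{\bf (1)} \emph{Localization.} Fix $x_0$ and let $\eta(x):=c\exp(-\sqrt{1+|x-x_0|^2})$. We choose $c=c(d)>0$ so that $\|\eta\|_m\leq1$ for all $m\geq1$. Note that $|\nabla\eta|\leq\eta$. The function $w:=\eta v$ solves
$$
\p_rw+\p_i(a^{ij}\p_jw+\tilde U^i)+\tilde V=0,
$$
where
$$
\tilde U^i:=\eta U^i-a^{ij}(\p_j\eta)v,\qquad \tilde V:=\eta V-\eta(\p_ia^{ij})\p_jv-(\p_i\eta)(a^{ij}\p_jv+U^i).
$$
Since $\eta|\nabla v|\leq|\nabla w|+|w|$ and $\beta\geq1$, we have $|\tilde U|\leq C\beta|w|$ and $|\tilde V|\leq C(\beta|\nabla w|+\beta^2|w|)$. All these functions decay exponentially in $x$, which justifies the integrations below.

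\step{(2)} \emph{Energy inequality.} Let $m\geq2$. Multiply the equation by $|w|^{m-2}w$ and integrate by parts. Using
$$
a^{ij}\p_i(|w|^{m-2}w)\cdot\p_jw\geq\Lambda^{-1}|w|^{m-2}|\nabla w|^2,\qquad |\nabla(|w|^{m-2}w)|\leq m|w|^{m-2}|\nabla w|,
$$
we get, for almost every $r$,
$$
-\frac1m\frac{\dif}{\dif r}\|w\|_m^m+\frac1\Lambda\int|w|^{m-2}|\nabla w|^2\leq Cm\int\big(\beta|w|^{m-1}|\nabla w|+\beta^2|w|^m\big).
$$
Put $\phi:=|w|^{m/2}$, so that $|\nabla\phi|^2\leq\frac{m^2}4|w|^{m-2}|\nabla w|^2$. By Young's inequality,
\begin{equation}\label{En}
-\frac{\dif}{\dif r}\|w\|_m^m+\frac2{\Lambda m}\|\nabla\phi\|_2^2\leq Cm^3\|\beta\phi\|_2^2 .
\end{equation}

\step{(3)} \emph{Absorption.} Define $\nu\in(2,\infty]$ by $\frac1\nu=\frac12-\frac1p$. For $\ell=2$, the exponent $\theta$ in \eqref{GN} is $d/p$, which lies in $(0,1-2/q)$. By continuity there is $\ell_0\in(1,2)$ whose exponent $\theta$ lies in the same interval. Let $\ell\in\{\ell_0,2\}$ and $\gamma(r):=1+\|\beta(r)-1\|_p$, so that $\int_t^s\gamma^q\leq C$. From H\"older's inequality, the bound $\|\phi\|_2\leq\|\phi\|_\ell+\|\phi\|_\nu$ and \eqref{GN}, we obtain
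$$
\|\beta\phi\|_2\leq\|\phi\|_\ell+\gamma\|\phi\|_\nu\leq\|\phi\|_\ell+C\gamma\|\nabla\phi\|_2^\theta\|\phi\|_\ell^{1-\theta}.
$$
As $1/(1-\theta)\leq q/2$, Young's inequality bounds the right side of \eqref{En} by
$$
\frac1{\Lambda m}\|\nabla\phi\|_2^2+Cm^{2q}\gamma^q\|\phi\|_\ell^2 .
$$
We have $\|\phi\|_\ell^2=\|w\|_{m\ell/2}^m$ and $\|w(s)\|_m\leq\|v(s)\|_\infty$. Integrating in time therefore gives
\begin{equation}\label{Rec}
\|w(r)\|_m^m\leq\|v(s)\|_\infty^m+Cm^{2q}\int_r^s\gamma(\tau)^q\|w(\tau)\|_{m\ell/2}^m\,\dif\tau,
\end{equation}
with $C$ independent of $m$.

\step{(4)} \emph{Iteration.} Let $M_m:=\max\{\|v(s)\|_\infty,\ \sup_{r\in[t,s]}\|w(r)\|_m\}$. For $m=\ell=2$, \eqref{Rec} and Gronwall's lemma give $M_2\leq C\|v(s)\|_\infty$. For $\ell=\ell_0$, \eqref{Rec} gives
$$
M_m\leq(Cm^{2q})^{1/m}M_{m\ell_0/2}.
$$
We use this for $m=m_k:=2(2/\ell_0)^k$, $k\geq1$. The product $\prod_k(Cm_k^{2q})^{1/m_k}$ converges, so $\|w(t)\|_\infty\leq CM_2\leq C\|v(s)\|_\infty$. It remains to evaluate $w(t)$ at the arbitrary point $x_0$.
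\end{proof}

For $R\geq1$, let $\sA_R$ be the set of regular pairs $(b,\sigma)$ such that
$$
(2K)^{-1}|\xi|\leq|\sigma^\tr\xi|\leq2K|\xi|\ \ \text{for all }\xi,\qquad \|b\|_{q,p}+\|\nabla\sigma\|_{q,p}\leq R.
$$
For such a pair, $a=\frac12\sigma\sigma^\tr$ is bounded and uniformly elliptic, and $|\nabla a|\leq C|\nabla\sigma|$.

\begin{corollary}\label{Grad}
Let $(b,\sigma)\in\sA_R$, let $f,\varphi$ be regular, and let $u$ be the solution of \eqref{Kol}. Then
\begin{equation}\label{G1}
\|u\|_\infty+\|\nabla u\|_\infty\leq C\big(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty+\|f\|_{q,p}\big),\qquad C=C(d,p,q,K,R).
\end{equation}
Moreover, $\|\nabla^2u\|_\infty\leq C'$, where $C'$ depends on $d,p,q,K,R,b,f,\varphi$ but not otherwise on $\sigma$.
\end{corollary}

\begin{proof}
Put $\mathcal P:=\p_r+a^{ij}\p_i\p_j$, $g:=b\cdot\nabla u+f$ and $h_k:=(\p_ka^{ij})\p_i\p_ju+\p_kg$. Differentiating \eqref{Kol} twice, we find
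\begin{align*}
\mathcal Pu+g&=0,\\
\mathcal P\p_ku+(\p_ka^{ij})\p_i\p_ju+\p_kg&=0,\\
\mathcal P\p_l\p_ku+(\p_la^{ij})\p_i\p_j\p_ku+\p_lh_k&=0.
\end{align*}
For \eqref{G1}, take a constant $c>\|f\|_{q,p}$, and set $v:=(c,u,\nabla u)$ and $\beta:=1+|b|+|\nabla\sigma|+|f|/c$. Then $|g|\leq\beta|v|$ and $|(\p_ka^{ij})\p_i\p_ju|\leq C\beta|\nabla v|$. The first two equations thus form a system as in Theorem \ref{MP}, with $\p_kg$ as the divergence term. Apply that theorem and let $c\downarrow\|f\|_{q,p}$.

For the second bound, set $v:=(1,\nabla u,\nabla^2u)$ and $\beta:=1+|\nabla\sigma|$. Then $|h|\leq C''\beta|v|$, where $C''$ depends only on $d$, $K$ and the sup-norms of $b,\nabla b,\nabla f$. Apply Theorem \ref{MP} to the last two equations, now treating $h_k$ as part of $V$ and $\p_lh_k$ as the divergence term.
\end{proof}

\section{SDEs with regular coefficients}

Fix $q_0\in(2,q)$ with $d/p+2/q_0<1$, and put $\delta:=1/q_0-1/q\in(0,\frac12)$.

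\subsection{Linear equations along the solution}

\begin{theorem}\label{Mom}
Let $(b,\sigma)\in\sA_R$. Let $\Psi$ solve \eqref{Lin} with $A=\p_iF^i+G$, where $F^i,G,H^k$ are regular and $\|F\|_{q,p}+\|G\|_{q,p}+\|H\|_{q,p}\leq R$. Then, for all $m\geq1$, $x\in\mR^d$ and $T\leq t\leq r\leq s\leq S$,
$$
\|\Psi_{t,s}(x)-\Psi_{t,r}(x)\|_{L^m_\omega}\leq C(s-r)^\delta,\qquad \Big\|\sup_{s\in[t,S]}|\Psi_{t,s}(x)|\Big\|_{L^m_\omega}\leq C,
$$
where $C=C(d,p,q,K,R,N,m)$.
\end{theorem}

\begin{proof}
Fix $t<s$. In the first two steps we replace the bounds on the norms by the weaker assumption that, on $[t,s]\times\mR^d$,
\begin{equation}\label{Weak}
|b|+|\nabla\sigma|+|F|+|H|\leq\Lambda\beta,\qquad |G|\leq\Lambda\beta^2,
\end{equation}
where $\beta\geq1$ and $\|\beta-1\|_{\mL^{q_0}_p(t,s)}\leq\Lambda$. The constants in these steps may depend on $\Lambda$.

\step{(1)} \emph{The mean.} Equation \eqref{FK} for $v(r,x)=\mE\Psi_{r,s}(x)$ is a system as in Theorem \ref{MP}, with
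$$
U^i=vF^i,\qquad V=b^i\p_iv+\sigma^{ik}(\p_iv)H^k-(\p_iv)F^i+vG.
$$
That theorem, with $q_0$ in place of $q$, gives $|\mE\Psi_{t,s}(x)|\leq C$.

\step{(2)} \emph{Higher moments.} For a matrix $M$ write $\widehat M:=M\otimes\mI+\mI\otimes M$. By It\^o's formula, the Kronecker square $\Psi\otimes\Psi$ solves \eqref{Lin} with $(F^i,G,H^k)$ replaced by
$$
\Big(\widehat F^i,\ \ \widehat G+\sum_kH^k\otimes H^k,\ \ \widehat H^k\Big).
$$
These coefficients satisfy \eqref{Weak} with a larger $\Lambda$. By induction, step (1) applies to $\Psi^{\otimes2^j}$ for every $j$. The entries of $\Psi^{\otimes2^j}$ include the $2^j$-th powers of the entries of $\Psi$. Hence $\|\Psi_{t,s}(x)\|_{L^m_\omega}\leq C$ for every $m$.

\step{(3)} \emph{Short times.} Return to the hypotheses of the theorem, and put $\kappa:=(s-t)^{-\delta}\geq1$. The block matrix
$$
\begin{pmatrix}\Psi_{t,\cdot}&\kappa(\Psi_{t,\cdot}-\mI)\\0&\mI\end{pmatrix}
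$$
solves \eqref{Lin} with each $M\in\{F^i,G,H^k\}$ replaced by
$\left(\begin{smallmatrix}M&\kappa M\\0&0\end{smallmatrix}\right)$.
Let $\beta_0:=|b|+|\nabla\sigma|+|F|+|G|+|H|$. By H\"older's inequality in time,
$$
\|\kappa\beta_0\|_{\mL^{q_0}_p(t,s)}\leq\|\beta_0\|_{q,p}\leq2R.
$$
So the new coefficients satisfy \eqref{Weak} with $\beta=1+\kappa\beta_0$ and $\Lambda=2R$. Step (2) yields
$$
\|\Psi_{t,s}(x)-\mI\|_{L^m_\omega}\leq C(s-t)^\delta\qquad\text{for all }x\text{ and all }t<s.
$$

\step{(4)} \emph{Increments.} By \eqref{Flow},
$$
\Psi_{t,s}(x)-\Psi_{t,r}(x)=\big(\Psi_{r,s}(X_{t,r}(x))-\mI\big)\Psi_{t,r}(x).
$$
Conditioning on $\sF_r$ and using step (3) for both factors gives the first estimate. The second follows from Kolmogorov's criterion with $m>1/\delta$.
\end{proof}

\subsection{A priori estimates for the flow}

\begin{corollary}\label{Apr}
Let $(b,\sigma)\in\sA_R$ and $m\geq2$. There is $C=C(d,p,q,K,R,m)$ such that, for all $x$ and $t\leq r\leq s$,
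\begin{equation}\label{Inc}
\|J_{t,s}(x)-J_{t,r}(x)\|_{L^m_\omega}+\|DX_{t,s}(x)-DX_{t,r}(x)\|_{L^m(\Omega;\mH)}\leq C(s-r)^\delta .
\end{equation}
If the whole segment from $(b,\sigma)$ to $(\bar b,\bar\sigma)$ lies in $\sA_R$, then
\begin{equation}\label{Stab}
\Big\|\sup_{s\in[t,S]}\big|X^{b,\sigma}_{t,s}(x)-X^{\bar b,\bar\sigma}_{t,s}(\bar x)\big|\Big\|_{L^m_\omega}\leq C\big(|x-\bar x|+\|b-\bar b\|_{q,p}+\|\sigma-\bar\sigma\|_{q,p}\big).
\end{equation}
\end{corollary}

\begin{proof}
{\bf (1)} Let $e_i$ be the $i$-th unit vector. Then $\nabla b=\p_i(b\,e_i^\tr)$. So Theorem \ref{Mom} applies to $J$, with $F^i=b\,e_i^\tr$, $G=0$ and $H^k=\nabla\sigma^k$. This bounds the first term of \eqref{Inc}. Using \eqref{Mall} and conditioning on $\sF_\tau$, we then get
$$
\|D_\tau X_{t,s}-D_\tau X_{t,r}\|_{L^m_\omega}\leq C(s-r)^\delta1_{[t,r]}(\tau)+C1_{(r,s]}(\tau).
$$
Take the $L^2(\dif\tau)$-norm. Minkowski's inequality and $\delta<\frac12$ give the bound on the second term.

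\step{(2)} Take any $\eps>\|b-\bar b\|_{q,p}+\|\sigma-\bar\sigma\|_{q,p}$. For $\lambda\in[0,1]$ put
$$
(b_\lambda,\sigma_\lambda,x_\lambda):=(1-\lambda)(b,\sigma,x)+\lambda(\bar b,\bar\sigma,\bar x),
$$
and let $X^\lambda$ be the corresponding solution. Its derivative $Z:=\p_\lambda X^\lambda$ starts from $\bar x-x$ and solves
$$
\dif Z=\big(\nabla b_\lambda\,Z+\bar b-b\big)\dif s+\big(\nabla\sigma^k_\lambda\,Z+\bar\sigma^k-\sigma^k\big)\dif W^k,
$$
with all coefficients evaluated along $X^\lambda$. Adding one constant coordinate makes this equation homogeneous. That is, $\binom{Z_s}{\eps}=\Psi_{t,s}\binom{\bar x-x}{\eps}$, where $\Psi$ solves \eqref{Lin} along $X^\lambda$ with
$$
F^i=\begin{pmatrix}b_\lambda e_i^\tr&0\\0&0\end{pmatrix},\qquad
G=\begin{pmatrix}0&(\bar b-b)/\eps\\0&0\end{pmatrix},\qquad
H^k=\begin{pmatrix}\nabla\sigma^k_\lambda&(\bar\sigma^k-\sigma^k)/\eps\\0&0\end{pmatrix}.
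$$
The $\mL^q_p$-norms of these matrices are at most $C(d)R$. Theorem \ref{Mom} gives $\|\sup_s|Z_s|\|_{L^m_\omega}\leq C(|x-\bar x|+\eps)$. Integrating over $\lambda\in[0,1]$ proves \eqref{Stab}.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Only the coefficients on $[t,S]$ matter, so we take $T=t$. We may also assume that $m>\max\{d,1/\delta\}$. Put $R:=1+\|b\|_{q,p}+\|\nabla\sigma\|_{q,p}$. Each constant below is valid for all coefficients whose norms obey the same bound $R$, so it can be taken increasing in $R$.

Choose $b^j\in C_c^\infty(\mR^{1+d};\mR^d)$ with $\|b^j-b\|_{q,p}\leq1/j$. Let $\sigma^n$ be the mollification of $\sigma$ in $x$ by a smooth probability density supported in $\{|x|\leq1/n\}$. Then $\sigma^n$ is regular, and
$$
\|\sigma^n-\sigma\|_\infty\leq Kn^{-\alpha},\qquad \|\nabla\sigma^n\|_{q,p}\leq\|\nabla\sigma\|_{q,p},\qquad \|\sigma^n-\sigma\|_{q,p}\leq\|\nabla\sigma\|_{q,p}/n.
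$$
We keep only those $n$ with $Kn^{-\alpha}\leq(2K)^{-1}$. Then $\sA_R$ contains the pairs $(b^j,\sigma^n)$ and $(0,\sigma^n)$, together with all their convex combinations.

By \eqref{Stab}, the solutions $X^{b^j,\sigma^n}$ form a Cauchy family. Hence there are continuous processes $X_{r,\cdot}(x)$, adapted to the increments of $W$ after time $r$, such that
\begin{equation}\label{Conv}
\sup_{r,x}\Big\|\sup_{s\in[r,S]}\big|X^{b^j,\sigma^n}_{r,s}(x)-X_{r,s}(x)\big|\Big\|_{L^m_\omega}\leq C\Big(\frac1j+\frac1n\Big).
\end{equation}
We abbreviate $X^n_s:=X^{b^n,\sigma^n}_{t,s}$ and $X_s:=X_{t,s}$.

We shall twice use the following remark. Suppose that a finite measure $\mu$ on $[t,S]\times\mR^d$ satisfies $|\int f\dif\mu|\leq C\|f\|_{q,p}$ for all $f\in C_c^\infty(\mR^{1+d})$. By duality, $\mu$ then has a density in the dual of $\mL^q_p(t,S)$. So the same inequality holds for every Borel $f\in\mL^q_p(t,S)$.

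\subsection{Existence, continuity and stability}

For $f\in C_c^\infty(\mR^{1+d})$, estimate \eqref{G1} with $\varphi=0$ gives
$$
\Big|\mE\int_t^Sf(r,X^n_r)\dif r\Big|\leq C\|f\|_{q,p}.
$$
By \eqref{Conv} this also holds for $X$. By the remark above it holds, for both processes, for all Borel $f\in\mL^q_p(t,S)$. In particular $\mE\int_t^S|b_r(X_r)|\dif r<\infty$, and
$$
\mE\int_t^S|b^n_r(X^n_r)-b_r(X_r)|\dif r\leq C\Big(\frac1n+\frac1j\Big)+\mE\int_t^S|b^j_r(X^n_r)-b^j_r(X_r)|\dif r .
$$
The right side tends to zero as $n\to\infty$ and then $j\to\infty$. The stochastic integrals converge as well, because
\begin{equation}\label{Sig}
|\sigma^n_r(X^n_r)-\sigma_r(X_r)|\leq Kn^{-\alpha}+K|X^n_r-X_r|^\alpha .
\end{equation}
Thus $X$ is a strong solution of \eqref{SDE}.

Passing to the limit in \eqref{Stab} gives $\|\sup_s|X_s(x)-X_s(y)|\|_{L^m_\omega}\leq C|x-y|$. Kolmogorov's criterion, with values in $C([t,S];\mR^d)$, provides a version that is continuous in $(s,x)$.

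To obtain {\bf (E)}, add $\|b'\|_{q,p}$ to $R$ and approximate $b'$ by $b'^n$ in the same way. Then apply \eqref{Stab} to $(b^n,\sigma^n)$ and $(b'^n,\sigma^n)$, and let $n\to\infty$.

\subsection{Uniqueness}

Let $Y$ be any solution starting from $(t,x)$, on any filtered probability space. As in \cite{Zh11}, we localize by
$$
\tau=\tau_M:=S\wedge\inf\Big\{s\geq t:\int_t^s|b_r(Y_r)|\dif r\geq M\Big\}.
$$
Note that $P(\tau_M<S)\to0$ as $M\to\infty$.

Let $c$ be $0$ or one of the $b^j$, and let $f$ and $\varphi$ be smooth with compact support. Let $u^n$ solve \eqref{Kol} on $[t,s]$ with coefficients $(c,\sigma^n)$, and put $a^n:=\frac12\sigma^n(\sigma^n)^\tr$. By It\^o's formula, the process
\begin{equation}\label{Ito}
u^n(r\wedge\tau,Y_{r\wedge\tau})+\int_t^{r\wedge\tau}\Big(f-(b-c)\cdot\nabla u^n-(a-a^n)^{ik}\p_i\p_ku^n\Big)(r',Y_{r'})\,\dif r'
\end{equation}
is a martingale in $r\in[t,s]$. By Corollary \ref{Grad}, $\|\nabla^2u^n\|_\infty$ is bounded in $n$ when $c,f,\varphi$ are fixed. So the last term of the integrand is uniformly $O(n^{-\alpha})$.

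\step{(1)} \emph{A Krylov estimate for $Y$.} Take $c=0$, $\varphi=0$ and $s=S$. Take expectations in \eqref{Ito}, use \eqref{G1}, and let $n\to\infty$. This gives
\begin{equation}\label{KY}
\Big|\mE\int_t^{\tau_M}f(r,Y_r)\dif r\Big|\leq C(1+M)\|f\|_{q,p}.
\end{equation}
As before, the estimate extends to all Borel $f\in\mL^q_p(t,S)$.

\step{(2)} \emph{The law of $Y$.} Take $c=b^j$ and $f=0$. Then $|u^n|\leq\|\varphi\|_\infty$, and by \eqref{G1} the gradient $\nabla u^n$ is bounded uniformly in $j$ and $n$. Use the martingale \eqref{Ito} between the times $r$ and $s$, and apply \eqref{KY} to $|b-b^j|$. We obtain
$$
\mE\big|\mE(\varphi(Y_s)\,|\,\sF_r)-u^n(r,Y_r)\big|\leq4\|\varphi\|_\infty P(\tau_M<S)+\frac{C_\varphi(1+M)}j+C_{\varphi,j}\,n^{-\alpha}.
$$
By \eqref{Conv}, the function $u^n(r,y)=\mE\varphi(X^{b^j,\sigma^n}_{r,s}(y))$ converges uniformly to $P_{r,s}\varphi(y):=\mE\varphi(X_{r,s}(y))$ as $j,n\to\infty$. Letting $n$, then $j$, then $M$ tend to infinity, we conclude that
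$$
\mE(\varphi(Y_s)\,|\,\sF_r)=P_{r,s}\varphi(Y_r),\qquad t\leq r\leq s\leq S.
$$
This identity determines the finite-dimensional distributions of $Y$. Hence every solution has the same law $Q$ as $X$.

\step{(3)} \emph{Pathwise uniqueness.} We follow Cherny \cite{Ch}, whose argument is short when $\sigma$ is invertible. The noise is recovered from the solution by
$$
W_s-W_t=\int_t^s\sigma_r^{-1}(Y_r)\big(\dif Y_r-b_r(Y_r)\dif r\big).
$$
On path space, approximate the bounded functional $(r,y)\mapsto\sigma_r^{-1}(y_r)$ in $L^2(\dif r\otimes Q)$ by simple adapted functionals. This exhibits $W_s-W_t$ as an $L^2$-limit of Borel functionals of $Y$, and these functionals are the same for every solution. So $(Y,W-W_t)$ has the same law as $(X,W-W_t)$. Since $X=\Xi(W-W_t)$ a.s.\ for some Borel map $\Xi$, it follows that $Y=\Xi(W-W_t)$ a.s. This finishes the proof of {\bf (A)}.

\subsection{Differentiability and the derivative formula}

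\noindent{\bf (B)} Let $B\subset\mR^d$ be a ball and fix $s$. By \eqref{Conv}, $X^n_s\to X_s$ in $L^m(B\times\Omega)$. By \eqref{Inc} with $r=t$, the sequence is bounded in the reflexive space $L^m(\Omega;W^{1,m}(B))$. Hence $X_s$ belongs to this space, and
\begin{equation}\label{Wk}
\nabla X^n_s\to\nabla X_s\quad\text{weakly in }L^m(B\times\Omega).
\end{equation}
Let $E$ be any bounded Borel set of positive Lebesgue measure $|E|$. By \eqref{Inc} and weak lower semicontinuity,
$$
\frac1{|E|}\int_E\mE|\nabla X_s(x)-\nabla X_r(x)|^m\dif x\leq C|s-r|^{m\delta}.
$$
We apply Kolmogorov's criterion on the probability space $E\times\Omega$. Taking balls for $E$ gives a version of $\nabla X_s(x)$ that is continuous in $s$ for almost every $(x,\omega)$. For general $E$, since $\nabla X_t=\mI$, the criterion gives
$$
\frac1{|E|}\int_E\mE\sup_{s\in[t,S]}|\nabla X_s(x)|^m\dif x\leq C.
$$
As $C$ does not depend on $E$, this is {\bf (B)}.

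\step{(C)} Fix $x$ and $s$. We have $X^n_s\to X_s$ in $L^m(\Omega)$, and by \eqref{Inc} the derivatives $DX^n_s$ are bounded in $L^m(\Omega;\mH)$. The graph of $D$ is a closed subspace, so it is weakly closed. Therefore $X_s$ is Malliavin differentiable and $DX^n_s\to DX_s$ weakly. It follows that $\|DX_s-DX_r\|_{L^m(\Omega;\mH)}\leq C|s-r|^\delta$. Since $DX_t=0$, Kolmogorov's criterion with values in $\mH$ gives {\bf (C)}.

\step{(D)} Formula \eqref{BEL} holds for $X^n$, and we pass to the limit on a ball $B$. By \eqref{Wk} and dominated convergence in time, $\nabla X^n\to\nabla X$ weakly in $L^2(B\times[t,s]\times\Omega)$. By \eqref{Sig}, $(\sigma^n)^{-1}(X^n)\to\sigma^{-1}(X)$ boundedly and in measure. So the products converge weakly in the same space. The It\^o integral is a bounded linear map on its closed subspace of progressive integrands, and hence is weakly continuous. Thus
$$
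\int_t^s(\sigma^n_r)^{-1}(X^n_r)\nabla X^n_r\,\dif W_r\to\int_t^s\sigma_r^{-1}(X_r)\nabla X_r\,\dif W_r\quad\text{weakly in }L^2(B\times\Omega).
$$
Also $f(X^n_s)\to f(X_s)$ strongly in $L^2(B\times\Omega)$. The right sides of \eqref{BEL} therefore converge as distributions in $x$. So do the left sides, because $\mE f(X^n_s(x))\to\mE f(X_s(x))$ uniformly. The limit function is Lipschitz, so its distributional gradient equals its pointwise gradient almost everywhere. This proves {\bf (D)}, and with it Theorem \ref{Main}. \qed

\section{Proof of Proposition \ref{Sharp}}

Fix $\psi\in C_c^\infty(\mR)$ with $\|\psi\|_p=1$, and put $b_n(y):=n^{1/p}\psi(ny)$. Then $\|b_n\|_p=1$ and $\|b_n\|_1\leq\|\psi\|_1$. For the solution $X$ with drift $b_n$ started from $0$, the Jacobian at time $1$ is $J_n=\exp\int_0^1b_n'(X_r)\dif r$. Set
$$
M:=\int_0^1b_n(W_r)\dif W_r,\qquad Q_n:=\int_0^1b_n(W_r)^2\dif r .
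$$
It\^o's formula gives $\int_0^1b_n'(W_r)\dif r=2\int_0^{W_1}b_n(y)\dif y-2M$. Hence, by Girsanov's theorem,
$$
\mE J_n^2=\mE\exp\Big(2\int_0^1b_n'(W_r)\dif r+M-\tfrac12Q_n\Big)\geq\e^{-4\|\psi\|_1}\,\mE\e^{-3M-Q_n/2}.
$$
On the other hand, by H\"older's inequality,
$$
1=\mE\e^{-M-Q_n/2}\leq\big(\mE\e^{-3M-Q_n/2}\big)^{1/3}\big(\mE\e^{-Q_n/2}\big)^{2/3}.
$$
Together these give $\mE J_n^2\geq\e^{-4\|\psi\|_1}(\mE\e^{-Q_n/2})^{-2}$.

Let $\ell(y)$ be the local time of $W$ at level $y$ and time $1$. Almost surely, $\ell$ is continuous and $\ell(0)>0$. Since $p<2$,
$$
Q_n=n^{2/p-1}\int_\mR\psi(y)^2\ell(y/n)\dif y\to\infty\quad\text{a.s.}
$$
Thus $\mE J_n^2\to\infty$. For each $n$ the function $x\mapsto\mE|\nabla X^{b_n,1}_{0,1}(x)|^2$ is continuous, so its essential supremum is at least its value $\mE J_n^2$ at $x=0$. \qed

\end{document}
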